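# ZARISKI DENSE SUBVARIETIES OF GENERAL TYPE IN PARALLELIZABLE MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For every $k$ we construct a cocompact lattice $\Gamma$ in $G=SL_{2^k}(\mathbb C)$ and a $k$-dimensional subvariety of general type in $G/\Gamma$ whose fundamental group has Zariski dense image in $G$. For $k\ge2$ it is not dominated by a product of curves. The construction also shows that the Castelnuovo–de Franchis theorem has no analogue for flat connections of higher rank.

## 1. INTRODUCTION

A compact complex manifold with trivial holomorphic tangent bundle has the form $X=G/\Gamma$, where $G$ is a complex Lie group and $\Gamma$ a cocompact lattice [19]. If $G$ is semisimple, then the Albanese torus of $X$ is a point, all meromorphic functions are constant [20], and $X$ contains no hypersurface [11].

The evident subvarieties of $X$ are the closed orbits of subgroups. Huckleberry and Winkelmann showed that arbitrary subvarieties behave under the Iitaka reduction much like subvarieties of abelian varieties ([12], see also [21]). This leaves the question of which subvarieties of general type exist. We show that they exist in every dimension, with monodromy Zariski dense in a simple group.

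**Theorem 1.** *Let $k\ge1$, $N=2^k$ and $G=SL_N(\mathbb C)$. There is a cocompact lattice $\Gamma\subset G$ such that, for each $d$ with $1\le d\le k$, the manifold $G/\Gamma$ contains an irreducible compact subvariety $Z$ of dimension $d$ with the following properties. Here $\tilde Z$ denotes a desingularization.*

1. *$Z$ is of general type. In fact the canonical map of $\tilde Z$ is generically finite.*
2. *The image of $\pi_1(\tilde Z)\to\Gamma$ is Zariski dense in $G$.*
3. *$Z$ lies in no orbit of a proper connected complex Lie subgroup of $G$.*
4. *If $d\ge2$, there is no dominant meromorphic map from a product of compact curves to $Z$.*

The lattices are arithmetic. Let $\zeta$ denote the sixth root of unity $e^{\pi\sqrt{-1}/3}$.

**Theorem 2.** *Let $K$ be any number field with exactly one complex place and at least one real place. Then $\Gamma$ in Theorem 1 can be taken to be an arithmetic subgroup of $SU(h)$, where $h$ is a hermitian form of rank $N$ for $K(\zeta)/K$ which is definite at all real places.*

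*Compact subvarieties with properties 1–4 also exist in the non-compact quotient $SL_N(\mathbb C)/SL_N(\mathbb Z[\zeta])$.*

The geometric part of the proof is an explicit construction.

**Theorem 3.** *For every $k$ there are a projective manifold $Y$ of dimension $k$ and an $\mathfrak{sl}_N$-valued holomorphic 1-form $A$ on $Y$ with $A\wedge A=0$, such that $A$ is injective on the general tangent space and the values of $A$ generate $\mathfrak{sl}_N$.*

For $\mathfrak{sl}_2$, a flat form whose values generate the Lie algebra comes from a curve, by the Castelnuovo–de Franchis theorem (see [15] for the consequences for representation varieties). Theorem 3 shows that in higher rank such a form need not come from any variety of smaller dimension.

Earlier existence results concern $G=SL_2(\mathbb C)$, where only curves can occur. Whether there are curves of genus at least two was asked in [12] and by Ghys [9], who reformulated the question in terms of connections on the trivial bundle. Biswas, Dumitrescu, Heller and Heller found the first example [2], and Lin and Marković proved that every compact quotient of $SL_2(\mathbb C)$ contains such curves [14]. Products of these curves give subvarieties of higher dimension, but they lie in quotients of $SL_2(\mathbb C)^d$. We know of no earlier subvariety of dimension at least two with properties 1 and 2 in a quotient of a simple group. A dimension count does not suggest that there are any: already for curves of genus $g$ the expected dimension is $(\dim G-3)(1-g)$.

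The connection $d-A$ is a form of the Gaudin system with special weights. We use the Hecke involutions studied by Etingof, Frenkel and Kazhdan [6] to remove its poles on a finite cover. Sklyanin's separation of variables [17], which Frenkel [7] related to Drinfeld's construction of Hecke eigensheaves [5], expresses its monodromy through that of a Fuchsian equation of order two. The latter can be prescribed by gluing projective structures, in the spirit of Gallo, Kapovich and Marden [8]. Cocompactness requires in addition that the Galois conjugates of the monodromy are unitary. This is proved in section 7.

## 2. PREPARATIONS

Throughout, $n=k+1$, $N=2^k$ and $G=SL_N(\mathbb C)$. We collect the results which are used below.

**Theorem 4.** *(Fricke, see [10]) Let $(M,M')$ be an irreducible pair in $SL_2(\mathbb C)$. Every pair with the same three traces $\operatorname{tr}M$, $\operatorname{tr}M'$, $\operatorname{tr}MM'$ is conjugate to it.*

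Let $E$ be a vector space with coordinates $t_j$, and let $\xi_j$ be the dual coordinates. The substitution $\partial/\partial t_j\mapsto\xi_j$, $t_j\mapsto-\partial/\partial\xi_j$ turns an algebraic $D$-module $\mathcal M$ on $E$ into a $D$-module $\widehat{\mathcal M}$ on $E^*$. A module is *monodromic* if the Euler field acts locally finitely. A complex of sheaves is monodromic if its cohomology is locally constant along the $\mathbb C^*$-orbits.

**Theorem 5.** *(Brylinski, [4, §§6–7]; see also [13, 3.7 and 10.3])*

1. *The Fourier–Sato transform $\mathcal F$, with coefficients in a field or a discrete valuation ring, preserves monodromic algebraically constructible complexes and commutes with flat extension of scalars.*
2. *Over a field, and suitably shifted, $\mathcal F$ is an equivalence on monodromic perverse sheaves. Up to the antipodal map it is its own inverse and commutes with Verdier duality.*
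3. *If $\mathcal M$ is monodromic and regular holonomic, then so is $\widehat{\mathcal M}$. Up to the antipodal map, $\mathcal F$ interchanges their solution complexes.*

The antipodal map does not change the isomorphism class of a monodromic local system, so it will play no role.

**Theorem 6.** *(Borel–Harish-Chandra, [3]) Let $K$ and $h$ be as in Theorem 2. The stabilizer in $SU(h)(K)$ of an $\mathcal O_{K(\zeta)}$-lattice is a cocompact lattice in $SL_N(\mathbb C)$.*

We also need two general facts. A morphism of complex varieties is a topological fibre bundle over a dense Zariski open subset of the target [18]. The characters of $N$-dimensional complex representations of a group are the functions satisfying certain polynomial identities, each of which involves finitely many group elements [16].

**Lemma 1.** *Let $Y$ be a projective manifold and $A$ an $\mathfrak{sl}_N$-valued holomorphic 1-form with $A\wedge A=0$ whose values generate $\mathfrak{sl}_N$. Then the monodromy group of $df=Af$ is Zariski dense in $G$. If it is conjugate into a discrete subgroup $\Gamma$, there is a holomorphic map $\varphi:Y\to G/\Gamma$ with $\varphi^*(dg\,g^{-1})=A$.*

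*Proof.* The system is integrable, since $dA=0$. By Chevalley's theorem the Zariski closure of the monodromy group is the stabilizer of a line in a representation space $M$ of $G$. This line defines a flat line subbundle of the trivial bundle $Y\times M$. A flat bundle has degree zero, so the associated map $Y\to\mathbb P(M)$ is constant. The line is therefore invariant under all values of $A$, hence under $G$.

For the second statement, take a fundamental solution with values in $G$ and monodromy in $\Gamma$, and project it to $G/\Gamma$. □

## 3. THE CONSTRUCTION OF THE FLAT CONNECTION

Fix distinct complex numbers $x_0=0,\ x_1,\dots,x_k,\ x_n=1$. Let $E=\mathbb C^{n+1}/\mathbb C\,(1,\dots,1)$, with coordinates $t_0,\dots,t_n$. For $1\le i\le k$ define a rational map $S_i$ of $E$ by
$$(S_it)_i=0,\qquad (S_it)_j=\frac{x_i-x_j}{t_i-t_j}\quad(j\ne i).\tag{1}$$
These are the Hecke modifications at the marked points [6]. The next lemma is also known as the consistency of the lattice potential KdV equation [1].

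**Lemma 2.** *The $S_i$ are commuting involutions.*

*Proof.* We have $(S_iS_it)_j=t_j-t_i$, so $S_i^2$ is the identity of $E$. Let $i\neq j$ and add $t_i$ to all coordinates of $S_jS_it$. The result has $t_j$ in place $i$, $t_i$ in place $j$, and
$$\frac{(x_i-x_j)t_it_j+(x_j-x_l)t_jt_l+(x_l-x_i)t_lt_i}{(x_l-x_j)t_i+(x_i-x_l)t_j+(x_j-x_i)t_l}$$
in every other place $l$. This is symmetric in $i$ and $j$. □

The letters $I,J$ denote subsets of $\{1,\dots,k\}$, and $I+i$ is the symmetric difference of $I$ and $\{i\}$. Let $S_I=\prod_{i\in I}S_i$ and put
$$t^I=S_It,\qquad\delta_I=t^I_n-t^I_0,\qquad w_{I,i}=\frac{t^I_i-t^I_0}{\delta_I},\qquad\eta(w)=\frac{dw}{w(w-1)}.$$
The function $\delta_I$ is homogeneous of degree $(-1)^{|I|}$. We write $w_i=w_{\emptyset,i}$. Let $E_x\subset E$ be the dense Zariski open set of points whose coordinates are pairwise distinct and remain so under successive applications of the $S_i$.

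**Lemma 3.** *With $w=w_{I,i}$ we have*
$$\delta_I\delta_{I+i}=\frac{x_i-w}{w(w-1)},\qquad\eta(w_{I+i,i})=-\eta(w).$$
*Moreover, for $i\ne j$ the 2-form $\delta_{I+i}^{-1}\,\eta(w_{I,i})\wedge\eta(w_{I+i,j})$ is symmetric in $i$ and $j$.*

*Proof.* Applying $S_I$ and using homogeneity, we may assume $I=\emptyset$, $t_0=0$, $t_n=1$. Then $t_j=w_j$. Put $t'=S_it$. The first formula is immediate from (1). The second follows from $w_{\{i\},i}=x_i(w-1)/(w-x_i)$.

Next, let $D_0=x_iw_j-x_jw_i$ and $D_1=(x_i-1)(w_j-1)-(x_j-1)(w_i-1)$. Then
$$t'_j-t'_0=\frac{D_0}{w_i(w_i-w_j)},\qquad t'_j-t'_n=\frac{D_1}{(w_i-1)(w_i-w_j)}.$$
Modulo $dw_i$ we have
$$\eta(w_{\{i\},j})\equiv\frac{\delta_{\{i\}}\,dt_j'}{(t'_j-t'_0)(t'_j-t'_n)},\qquad dt'_j\equiv\frac{(x_i-x_j)\,dw_j}{(w_i-w_j)^2}.$$
Hence the 2-form equals $(x_i-x_j)\,dw_i\wedge dw_j/(D_0D_1)$, which is symmetric. □

**Lemma 4.** *For each $I$ there is a discrete valuation of $\mathbb C(E)$ with value $1$ on $\delta_I$ and value $0$ on all other $\delta_J$.*

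*Proof.* Applying $S_I$, we may assume $I=\emptyset$. We take the order along the hyperplane $t_0=t_n$.

Compute $t^J$ by successive use of (1). By induction, for $l\notin J$ the coordinate $t_l^J$ is a non-constant Möbius function of $t_l$ whose coefficients depend only on the $t_i$ with $i\in J$. So $\delta_J$ is finite at the general point of the hyperplane. If $J=J'\cup\{i\}$ with $i\notin J'$, then
$$\delta_J=\frac{x_i-1}{t_i^{J'}-t_n^{J'}}-\frac{x_i}{t_i^{J'}-t_0^{J'}}.$$
On the hyperplane we can let $t_i^{J'}$ tend to infinity while $t_0^{J'}$ and $t_n^{J'}$ stay fixed. Then $\delta_J\sim-1/t_i^{J'}$, so $\delta_J$ does not vanish identically there. □

Let $\tilde E\to E_x$ be the unramified covering given by $e_I^6=\delta_I$ for all $I$. By Lemma 4 it is connected, with group $(\mathbb Z/6)^N$. The group $\mathbb C^*$ acts freely on it, multiplying $t$ by $\tau^6$ and $e_I$ by $\tau^{(-1)^{|I|}}$. Let $Y$ be a smooth projective compactification of the $k$-dimensional variety $\tilde E/\mathbb C^*\simeq\{e_\emptyset=1\}$.

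Put $m_I=5$ if $|I|$ is even and $m_I=1$ if $|I|$ is odd. Let $\epsilon(I,i)=(-1)^{\#\{j\in I\,:\,j<i\}}$. For $c\in\mathbb C^k$ define
$$\omega_{I,i}=\frac{\eta(w_{I,i})}{(e_Ie_{I+i})^{m_I}},\qquad A_{I,I+i}=\epsilon(I,i)\,c_i\,\omega_{I,i}.$$
All other entries of the $N\times N$ matrix $A$ are zero.

**Proposition 1.** *The $\omega_{I,i}$ are linearly independent holomorphic 1-forms on $Y$, and $A\wedge A=0$. If all $c_i\neq0$, then $(Y,A)$ has the properties stated in Theorem 3.*

*Proof.* Let $B_z$ be the compact curve $e^6=(z-w)/(w(w-1))$. The function $e$ has simple poles over $w=0,1$ and simple zeros over $w=z,\infty$. At these points $\eta=\eta(w)$ has simple poles and zeros of order five, respectively. Hence $\eta/e^5$ and $\eta/e$ are holomorphic.

For $|I|$ even, Lemma 3 gives a dominant rational map $\pi_{I,i}=(w_{I,i},e_Ie_{I+i})$ from $Y$ to $B_{x_i}$ with
$$\omega_{I,i}=\pi_{I,i}^*(\eta/e^5),\qquad\omega_{I+i,i}=-\pi_{I,i}^*(\eta/e).\tag{2}$$
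So all the forms are holomorphic on $Y$. They are independent because they belong to distinct characters of $(\mathbb Z/6)^N$.

By (2), the diagonal entries of $A\wedge A$ vanish. The remaining entries are in the positions $(I,I+i+j)$ with $i\ne j$. Since $m_I+m_{I+i}=6$, we have
$$\omega_{I,i}\wedge\omega_{I+i,j}=e_I^{-m_I}e_{I+i+j}^{m_I-6}\;\delta_{I+i}^{-1}\,\eta(w_{I,i})\wedge\eta(w_{I+i,j}).$$
This is symmetric in $i,j$ by Lemma 3, whereas $\epsilon(I,i)\epsilon(I+i,j)$ is antisymmetric. Thus $A\wedge A=0$.

If all $c_i\ne0$, linear independence shows that the span of the values of $A$ contains the elementary matrices in all positions $(I,I+i)$. These generate $\mathfrak{sl}_N$. Finally, $\omega_{\emptyset,i}$ is a non-zero multiple of $dw_i$, so $A$ is generically injective. □

This proves Theorem 3.

Substitute $\Psi_I=e_I^{m_I-6}f_I$ in $df=Af$. We obtain a system which is defined on $E_x$ itself:
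$$d\Psi_I=\Big(\frac{m_I}6-1\Big)\frac{d\delta_I}{\delta_I}\,\Psi_I+\sum_{i=1}^k\epsilon(I,i)\,c_i\,\frac{\eta(w_{I,i})}{\delta_I}\,\Psi_{I+i}.\tag{3}$$
Let $\rho_{x,c}$ be its monodromy representation. The image of the subgroup $\pi_1(\tilde E)$ is the monodromy group of $A$ on $Y$. The system has regular singularities, since on $\tilde E$ it comes from $Y$. If all $c_i\ne0$, it is irreducible by Lemma 1. For $c=0$ the representation is a sum of characters $\chi_I$ of finite order, which are distinct by Lemma 4.

**Lemma 5.** *For $1\le i\le n$, the local monodromy of (3) around the hyperplane $t_i=t_0$ has an eigenvalue different from $1$.*

*Proof.* Take a small transversal disc with coordinate $z$. The $e_I$ are meromorphic functions of $z^{1/6}$, and the resulting map to $Y$ extends across $z=0$. So $df=Af$ has a fundamental solution which is holomorphic and invertible in $z^{1/6}$. In particular the local monodromy of (3) has finite order.

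Along the hyperplane, $\delta_\emptyset$ has a simple zero if $i=n$, and $\delta_{\{i\}}$ has a simple pole if $i\le k$. The corresponding component of some solution of (3) therefore has non-integral order in $z$, and is not single-valued. □

## 4. SEPARATION OF VARIABLES

Consider the Fuchsian equation
$$\big(z(z-1)\psi'\big)'+\tfrac5{36}\,\psi=\sum_{i=1}^k\frac{c_i^2}{z-x_i}\,\psi.\tag{4}$$
Its exponents are $0,0$ at $z=0$ and $z=1$. They are $0,1$ at $x_1,\dots,x_k$, and $\frac16,\frac56$ at infinity. The local system $V$ of solutions thus has unipotent monodromy at every finite singular point and trace $1$ at infinity. It is irreducible, because a product of unipotent matrices with a common eigenvector is unipotent.

The function $\tilde\psi=\sqrt{z(z-1)}\,\psi$ satisfies $\tilde\psi''=q\tilde\psi$, where
$$q(z)=-\frac1{4z^2}-\frac1{4(z-1)^2}+\frac1{z(z-1)}\Big(\frac{13}{36}+\sum_{i=1}^k\frac{c_i^2}{z-x_i}\Big).$$

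On $E^*=\{\xi\in\mathbb C^{n+1}:\sum\xi_j=0\}$ write
$$\sum_{j=0}^n\frac{\xi_j}{z-x_j}=\lambda\,\frac{\prod_{l=1}^k(z-y_l)}{\prod_{j=0}^n(z-x_j)}.$$
Let $U\subset E^*$ be the set where $\lambda$, all $\xi_j$ and the discriminant of the numerator are non-zero. Then $\lambda,y_1,\dots,y_k$ are local coordinates on $U$. The functions
$$\lambda^{1/6-n}\prod_{l=1}^k\frac{\psi_l(y_l)}{(y_l-x_1)\cdots(y_l-x_k)},\qquad\psi_l\text{ solutions of (4)},$$
span a local system $\mathcal L$ on $U$. It is irreducible since $V$ is. Let $IC(\mathcal L)$ be its intermediate extension to $E^*$.

**Proposition 2.** *Assume that all $c_i\ne0$. On a dense Zariski open subset of $E$, the local system of solutions of (3) is $\mathcal F(IC(\mathcal L))$, up to shift.*

*Proof.* Put $\partial_j=\partial/\partial t_j$. Let $\nu_0=\nu_n=1$ and $\nu_j=0$ otherwise. The operators
$$\mathsf e_j=\partial_j,\qquad\mathsf h_j=t_j\partial_j+\nu_j/2,\qquad\mathsf f_j=t_j^2\partial_j+\nu_jt_j$$
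span a copy of $\mathfrak{sl}_2$, with $[\mathsf e_j,\mathsf f_j]=2\mathsf h_j$. Let $\mathsf e(z)=\sum_j\mathsf e_j/(z-x_j)$, define $\mathsf h(z)$ and $\mathsf f(z)$ likewise, and put
$$\mathsf G(z)=\mathsf h(z)^2-\tfrac12\big(\mathsf e(z)\mathsf f(z)+\mathsf f(z)\mathsf e(z)\big)=\mathsf h(z)^2-\mathsf h'(z)-\mathsf e(z)\mathsf f(z).$$
This operator commutes with $\sum\mathsf e_j$, so it acts on functions on $E$.

**Claim 1.** *For every solution of (3), the component $\Psi=\Psi_\emptyset$ is homogeneous of degree $-1/6$ and satisfies $\mathsf G(z)\Psi=q(z)\Psi$.*

*Proof.* Homogeneity is clear from (3). Fix $i$ with $1\le i\le k$ and put $\mu=(t_i-t_0)(t_i-t_n)$. Let $\partial'$ be the $i$-th coordinate vector field in the coordinates $S_it$. From (1) we get
$$\partial'=-\sum_{j\ne i}\frac{(t_i-t_j)^2}{x_i-x_j}\,\partial_j,\qquad\mu\circ S_i=\frac{x_i(x_i-1)}\mu.$$
System (3) gives $\mu\,\partial_i\Psi=c_i\Psi_{\{i\}}$ and $(\mu\circ S_i)\,\partial'\Psi_{\{i\}}=c_i\Psi$. Hence $\Psi$ is an eigenfunction, with eigenvalue $c_i^2/(x_i(x_i-1))$, of
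$$\mu^{-1}\partial'\mu\,\partial_i=\sum_{j\ne i}\frac{-(t_i-t_j)^2\partial_j+\nu_j(t_i-t_j)}{x_i-x_j}\,\partial_i=\sum_{j\ne i}\frac{2\mathsf h_i\mathsf h_j-\mathsf e_i\mathsf f_j-\mathsf f_i\mathsf e_j}{x_i-x_j}.$$
This operator is the residue of $\mathsf G$ at $x_i$, and the eigenvalue is the residue of $q$.

The coefficient of $(z-x_j)^{-2}$ in $\mathsf G$ is the scalar $\nu_j(\nu_j-2)/4$, the same as in $q$. Moreover $\sum\mathsf e_j\Psi=0$ and $\sum\mathsf h_j\Psi=\frac56\Psi$. It follows that $\mathsf G(z)\Psi=-\frac5{36}z^{-2}\Psi+O(z^{-3})$ at infinity, again as for $q$. So $(\mathsf G(z)-q(z))\Psi$ has at most simple poles at $z=0,1$, no other poles, and is $O(z^{-3})$. It therefore vanishes. □

Let $\mathcal W$ be the $D$-module on $E_x$ defined by (3), regarded as a module on $E$ by direct image. It has a unique simple submodule $\mathcal M$, its minimal extension. Let $\mathcal M_1\supset\mathcal M$ be the submodule generated by $\Psi_\emptyset$. Both $\mathcal M$ and $\mathcal M_1$ are regular holonomic and monodromic.

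**Claim 2.** *The restriction of $\widehat{\mathcal M}_1$ to $U$ is either zero or a connection with solution sheaf $\mathcal L$.*

*Proof.* This is Sklyanin's computation. The transform of $\mathsf G(z)$ acts on a function on $E^*$ as follows: extend the function to $\mathbb C^{n+1}$, apply the operator, and restrict. The transforms of $\mathsf e_j$ and $\mathsf h_j$ are $\xi_j$ and $-\xi_j\,\partial/\partial\xi_j-1+\nu_j/2$.

Substitute $z=y_l$, writing all functions of $z$ to the left of the operators. Then $\mathsf e(z)\mathsf f(z)$ contributes zero. Since $\partial\xi_j/\partial y_l=\xi_j/(y_l-x_j)$, the operator $\mathsf h(z)$ becomes $-\nabla_l$, where
$$\nabla_l=\frac\partial{\partial y_l}+\sum_{j=0}^n\frac{1-\nu_j/2}{y_l-x_j}.$$
By the Leibniz rule, $\mathsf h(z)^2-\mathsf h'(z)$ becomes $\nabla_l^2$. By Claim 1, the generator of $\widehat{\mathcal M}_1$ is thus annihilated by the operators $\nabla_l^2-q(y_l)$ and $\lambda\,\partial/\partial\lambda-(1/6-n)$. These equations define a connection with solution sheaf $\mathcal L$, and $\mathcal L$ is irreducible. □

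**Claim 3.** *The restriction of $\widehat{\mathcal M}$ to $U$ is not zero.*

*Proof.* Assume the contrary. The support of a simple module is irreducible. It therefore lies in $\{P=0\}$, where $P$ is one of the $\xi_j$, or $\lambda$, or the discriminant. Then some power $P(\partial)^r$ annihilates a non-zero element $m\in\mathcal M$.

There is a linear form $\ell=t_i-t_0$ with $P(d\ell)\ne0$. If $P=\xi_j$ with $1\le j\le k$, take $i=j$. In all other cases take $i=n$. The numerator attached to $d\ell$ is then $(z-x_1)\cdots(z-x_k)$, and $\xi_0\xi_n\neq0$.

By Lemma 5, some solution of (3) is an eigenvector of the local monodromy around $\ell=0$, with eigenvalue different from $1$. Its value on $m$ is non-zero, because (3) is irreducible. By regularity this value has the form $\ell^\alpha g$, where $\alpha\notin\mathbb Z$ and $g$ is holomorphic and non-zero near a general point of the hyperplane. If $P^r$ has degree $b$, the leading term of $P(\partial)^r(\ell^\alpha g)$ is
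$$\alpha(\alpha-1)\cdots(\alpha-b+1)\,P(d\ell)^r\,\ell^{\alpha-b}g\ne0.$$
This is a contradiction. □

By Claims 2 and 3 and Theorem 5, $\widehat{\mathcal M}$ is a simple regular holonomic module whose solutions on $U$ are $\mathcal L$. Its solution complex is therefore $IC(\mathcal L)$. Applying Theorem 5 once more proves the proposition. □

**Corollary 1.** *Assume that all $c_i\ne0$. Let $F\subset\mathbb C$ be a field containing $\zeta$, and suppose that the monodromy of $V$ is given by matrices over $F$.*

1. *$\rho_{x,c}$ is conjugate to a representation over $F$.*
2. *If the matrices lie in $SL_2(O)$ for a discrete valuation ring $O$ of $F$, then all traces of $\rho_{x,c}$ lie in $O$.*
3. *If an automorphism $\tau$ of $F$ fixes the matrices and inverts $\zeta$, then $\tau(\operatorname{tr}\rho_{x,c}(\gamma))=\operatorname{tr}\rho_{x,c}(\gamma^{-1})$ for all $\gamma$.*

*Proof.* Shrinking $E_x$ to a dense Zariski open subset does not change the monodromy group.

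1. The sheaves $\mathcal L$, $IC(\mathcal L)$ and $\mathcal F(IC(\mathcal L))$ are defined over $F$.

2. The perverse sheaf $IC(\mathcal L)$ is a quotient of the shifted extension of $\mathcal L$ by zero, and the latter is defined over $O$. So $\rho_{x,c}$ is a subquotient of the complexification of a representation on a finitely generated $O$-module. Its traces are thus integral over $O$, and they lie in $F$.

3. Since $V$ is self-dual, $\tau$ carries $\mathcal L$ to its dual. Both $IC$ and $\mathcal F$ commute with $\tau$ and with duality. □

## 5. PRESCRIBING THE MONODROMY

Let $\mathcal T$ be the universal covering of the space of configurations $x$. A point of $\mathcal T$ determines standard loops around $x_0,\dots,x_n$. So each $(x,c)\in\mathcal T\times\mathbb C^k$ gives unipotent monodromy matrices $T_0,\dots,T_n$ of (4), up to simultaneous conjugation. We put $M_j=T_0\cdots T_j$, so that $\operatorname{tr}M_n=1$.

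For $u=(u_1,\dots,u_k)\in(\mathbb C^2)^k$ consider the tuple
$$T_0=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad T_iv=v+\det(u_i,v)\,u_i\quad(1\le i\le k),\qquad T_n=\begin{pmatrix}1&r\\0&1\end{pmatrix}.\tag{5}$$
Here $r=(1-\operatorname{tr}M_k)/p$, where $p=p(u)$ is the lower left entry of $M_k$ and is assumed to be non-zero. This choice of $r$ makes $\operatorname{tr}M_n=1$. All entries lie in the factorial ring $R=\mathbb Z[\zeta][u,1/p]$. We call a function of $u$ *even* if it is invariant under each sign change $u_i\mapsto-u_i$.

Let $\mathcal P\subset\mathcal T\times\mathbb C^k$ be defined by $\operatorname{tr}T_0T_n\ne2$ and $\operatorname{tr}M_k\neq1$. It is the complement of an analytic hypersurface and contains $\mathcal T\times\{0\}$. On $\mathcal P$ the monodromy has the form (5), in a basis which is unique up to a scalar. This defines $u=u(x,c)$ up to signs. Even elements of $R$ thereby become holomorphic functions on $\mathcal P$.

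**Proposition 3.** *Suppose that a tuple (5) has $\operatorname{tr}M_j\notin\mathbb R$ for $1\le j\le k$, and that the pairs $(M_{j-1},T_j)$ are irreducible for $1\le j\le n$. Then it is the monodromy of a point $(x,c)\in\mathcal P$ with all $c_i\ne0$.*

*Proof.* Write $\operatorname{tr}M_j=2\cos\pi\theta_j$, with $\theta_0=0$ and $\theta_j\notin\mathbb R$ for $1\le j\le k$. Take $n$ thrice-punctured spheres with hypergeometric projective structures. The exponent differences are to be $(\theta_{j-1},1,\theta_j)$ on the $j$-th sphere for $j\le k$, and $(\theta_k,0,\frac23)$ on the last one.

In the normal form $\tilde\psi''=q\tilde\psi$, an exponent difference $\theta$ gives local monodromy of trace $-2\cos\pi\theta$. By Theorem 4 the monodromies of these spheres are therefore conjugate to $(-M_{j-1},T_j)$ and to $(-M_k,-T_n)$, respectively.

Consider the two punctures with exponent difference $\theta=\theta_j$, where $1\le j\le k$. Since $\theta\notin\mathbb Z$, they have local coordinates $z_1,z_2$ such that $z_1^\theta$ and $z_2^\theta$ are projective charts. Remove small discs and glue by $z_1z_2=e^b$ with $\operatorname{Re}b\ll0$. The transition is $z_2^\theta=e^{\theta b}/z_1^\theta$, so the projective structures match. After all $k$ gluings we have a projective structure on a sphere with $k+3$ punctures, marked continuously in the gluing parameters.

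Its holonomy agrees with the given tuple on each piece, up to conjugation. The two therefore differ, along the $j$-th gluing curve, by an element of the centralizer $\mathbb C^*$ of $M_j$ in $PGL_2(\mathbb C)$. As $b$ varies, this element is a constant times $e^{\pm\theta b}$. Since $\theta$ is not real, $e^{\theta b}$ takes every value in $\mathbb C^*$ on every left half plane. So the parameters can be chosen to give the prescribed holonomy.

The exponent differences at the remaining punctures are $0,1,\dots,1,0,\frac23$. These force the potential to be $q$ for some $(x,c)$. The matrices $T_j$ are determined by their projective classes because they are unipotent. Finally $T_i\ne1$ implies $c_i\ne0$, and $\operatorname{tr}M_k\neq1$ implies that $(x,c)\in\mathcal P$. □

For $s\in\mathbb C^k$ define $u(s)$ by $u_i=(\sqrt{s_i},0)$. Then
$$T_i=\begin{pmatrix}1&s_i\\0&1\end{pmatrix},\qquad p=-1,\qquad r=1-s_1-\dots-s_k,\qquad\operatorname{tr}M_j=2-s_1-\dots-s_j.$$
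For $j\le k$ the lower left entry of $M_j$ is $-1$. Hence we obtain the following.

**Corollary 2.** *If all $s_i$ have positive imaginary part, then $u(s)=u(x,c)$ for some $(x,c)\in\mathcal P$ with all $c_i\ne0$.*

The hypotheses of Proposition 3 are open, and $\mathcal P$ is connected. Consequently:

$(*)$ *No non-zero even element of $\mathbb C[u,1/p]$ vanishes on a non-empty open subset of $\mathcal P$.*

## 6. TRACE POLYNOMIALS

A loop $\gamma$ in $E_x$ is also a loop in $E_{x'}$ for $x'$ near $x$.

**Proposition 4.** *For $x\in\mathcal T$ and a loop $\gamma$ in $E_x$ there is a unique even element $\Theta_\gamma\in R$ such that*
$$\operatorname{tr}\rho_{x',c}(\gamma)=\Theta_\gamma(u(x',c))$$
*for all $(x',c)\in\mathcal P$ with $x'$ near $x$. The element $\Theta_{\gamma^{-1}}$ arises from $\Theta_\gamma$ by conjugating the coefficients.*

*Proof.* Let $x'$ vary in a small ball. By $(*)$, the coordinates of $u(x',c)$ are algebraically independent over $\mathbb Q(\zeta)$ outside a countable union of proper analytic subsets. At such a point all $c_i\neq 0$, and $R$ embeds in $\mathbb C$.

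Apply Corollary 1 at such a point. By part 1 the trace lies in the field of even rational functions. By part 2 it lies in every localization of $R$ at a prime of height one, hence in $R$.

The ring $R$ is countable and the trace is holomorphic in $(x',c)$. By Baire's theorem a single element of $R$ works everywhere. Uniqueness follows from $(*)$, and the last statement from part 3 of Corollary 1. □

The varieties $E_x$ form a topological fibre bundle over a dense Zariski open set of configurations. The preimage of this set in $\mathcal T$ is connected and dense. Fix a point $x^0$ in it and let $\Pi=\pi_1(E_{x^0})$.

By uniqueness, $\Theta_\gamma$ does not change when $x$ and $\gamma$ are deformed continuously. Hence **every $\Theta_\gamma$, for every $x\in\mathcal T$, already occurs for some $\gamma\in\Pi$.**

By $(*)$, the function $\gamma\mapsto\Theta_\gamma(u)$ on $\Pi$ satisfies the identities of an $N$-dimensional character whenever $p(u)\ne0$. Let $\rho_u$ be the corresponding semisimple representation. We have $\rho_0=\bigoplus\chi_I$.

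We write $\rho_s=\rho_{u(s)}$ and $\Theta_\gamma(s)=\Theta_\gamma(u(s))$. Since $\Theta_\gamma$ is even and $p(u(s))=-1$, we have
$$\Theta_\gamma(s)\in\mathbb Z[\zeta][s_1,\dots,s_k].$$

## 7. UNITARY SPECIALIZATIONS

**Proposition 5.** *There is a non-empty open set $\Omega\subset\mathbb R^k$ such that $\rho_s$ is unitary for all $s\in\Omega$. In particular $|\Theta_\gamma(s)|\le N$ for all $s\in\Omega$ and all $\gamma$.*

*Proof.* Let $*$ be the antilinear involution of $\mathbb C[\Pi]$ with $\gamma^*=\gamma^{-1}$. Since the $\chi_I$ are distinct unitary characters, there is an element $g=g^*$ for which the real numbers $\chi_I(g)$ are distinct.

For $u$ near $0$, the matrix $\rho_u(g)$ has one simple eigenvalue near each $\chi_I(g)$. The spectral projectors $P_I$ are polynomials in $\rho_u(g)$, with coefficients depending holomorphically on the traces. For $|I|$ even and $\gamma\in\Pi$ put
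$$\phi_{I,i,\gamma}(u)=\operatorname{tr}\big(P_I\,\rho_u(\gamma)\,P_{I+i}\,\rho_u(\gamma^{-1})\big).$$
This is an even holomorphic function near $u=0$, and it vanishes at $0$.

**Claim 4.** *There are loops $\gamma_{I,i}$ and numbers $b_i\in\mathbb C^*$, the latter independent of $I$, such that*
$$\phi_{I,i,\gamma_{I,i}}(u(s))=b_is_i+O(|s|^2).$$

*Proof.* We compute the quadratic part of $\phi$ at points $u(x,c)$, with $x$ near $x^0$ and $c$ small.

First we expand $u(x,c)$. Normalize the basis in (5) so that the Wronskian $z(z-1)(\psi_1\psi_2'-\psi_1'\psi_2)$ becomes the determinant. At $c=0$ this is a fixed basis of solutions of the hypergeometric equation
$$\big(z(z-1)\psi'\big)'+\tfrac5{36}\psi=0.\tag{6}$$
Let $v_i$ be the solution of (4) which vanishes at $x_i$ and has derivative $1/(x_i(x_i-1))$ there. For every solution $\psi$ we have $\psi(x_i)=\det(\psi,v_i)$, and the logarithmic term of $\psi$ at $x_i$ is $c_i^2\psi(x_i)\,v_i\log(z-x_i)$. Comparing with (5), we get
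$$u_i=\pm\beta\,c_i\,v(x_i)+O(|c|^3).\tag{7}$$
Here $\beta$ is a non-zero constant, and $v(z)$ is the vector with $\psi(z)=\det(\psi,v(z))$ for all solutions of (6), continued along the path to $x_i$. The direction of $v(z)$ is not constant in $z$.

Next, for $\alpha\in H_1(B_z,\mathbb Z)$ let
$$\psi^+_\alpha(z)=\int_\alpha\eta/e^5,\qquad\psi^-_\alpha(z)=\int_\alpha\eta/e.$$
The integrands are $(w(w-1))^{-a}(z-w)^{a-1}dw$ with $a=\frac16$ and $a=\frac56$. The operator in (6) maps them to the exact forms $(1-a)\,d\big[(w(w-1))^{1-a}(z-w)^{a-2}\big]$. So both periods solve (6).

For either sign the periods span a non-zero subspace invariant under monodromy. Since (6) is irreducible, they span all solutions. A group is not a union of two proper subgroups. So for each $i$ we can choose $\alpha_i\in H_1(B_{x^0_i},\mathbb Z)$ such that neither $\psi^+_{\alpha_i}$ nor $\psi^-_{\alpha_i}$ is a multiple of the first basis vector.

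Each $\pi_{I,i}$ is dominant, so the image of $\pi_1(\tilde E)$ has finite index in $H_1(B_{x_i^0},\mathbb Z)$. After replacing $\alpha_i$ by a multiple, there is for every even $I$ a loop $\gamma=\gamma_{I,i}$ in $\tilde E$ which $\pi_{I,i}$ maps to $\alpha_i$.

The transport along $\gamma$ is $1+\int_\gamma A+O(|c|^2)$, and each projector differs from the corresponding coordinate projector by $O(|c|)$. We also have $P_IP_{I+i}=0$ and $\epsilon(I,i)=\epsilon(I+i,i)$. Together with (2) this gives
$$\phi_{I,i,\gamma}(u(x,c))=-c_i^2\int_\gamma\omega_{I,i}\int_\gamma\omega_{I+i,i}+O(|c|^3)=c_i^2\,\psi^+_{\alpha_i}(x_i)\,\psi^-_{\alpha_i}(x_i)+O(|c|^3).$$
Since $\phi$ is even, its quadratic part is a sum of quadratic forms in the individual $u_l$. Insert (7), compare the coefficients of $c_l^2$, and let $x$ vary. We obtain
$$\phi_{I,i,\gamma}(u)=\beta^{-2}\det(\psi^+_{\alpha_i},u_i)\det(\psi^-_{\alpha_i},u_i)+O(|u|^4).$$
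The leading term does not depend on $I$. By the choice of $\alpha_i$ it is non-zero at $u_i=(1,0)$. □

Now let $s$ be real with $\varepsilon<|s_i|<2\varepsilon$ for all $i$, where $\varepsilon$ is small. All the functions in Claim 4 are non-zero at $s$. An invariant subspace for $\rho_s$ is a sum of eigenlines of $\rho_s(g)$. If it contains the line with index $I$, it also contains those with indices $I+i$. So $\rho_s$ is irreducible.

By Proposition 4, $\Theta_{\gamma^{-1}}(s)=\overline{\Theta_\gamma(s)}$. Hence $\rho_s$ preserves a non-degenerate hermitian form $h$. The operator $\rho_s(g)$ is self-adjoint for $h$. Its eigenvalues are real, because they are close to distinct real numbers and its characteristic polynomial is real. So an eigenbasis is orthogonal for $h$. Let $h_I\neq0$ be the diagonal entries of $h$ in this basis. Invariance of $h$ gives
$$\phi_{I,i,\gamma}(u(s))=|\rho_s(\gamma)_{I,I+i}|^2\;h_I/h_{I+i}.$$
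In particular the $b_i$ are real.

Let $\Omega$ be the set of $s$ with $\varepsilon<|s_i|<2\varepsilon$ and $b_is_i>0$ for all $i$. For small $\varepsilon$ and $s\in\Omega$, Claim 4 shows that all quotients $h_I/h_{I+i}$ are positive. Thus $h$ is definite. □

## 8. THE LATTICE AND THE SUBVARIETIES

We now prove Theorems 1 and 2. Embed $K$ in $\mathbb C$ by its complex place and let $\sigma_1,\dots,\sigma_m$ be its real embeddings. Let $L=K(\zeta)$, and let $\tau$ be the non-trivial automorphism of $L/K$.

**Claim 5.** *There is an $s\in\mathcal O_K^k$ such that $\operatorname{Im}s_i>0$ for all $i$ and $\sigma_j(s)\in\Omega$ for all $j$.*

*Proof.* The group $\mathcal O_K^k$ is a lattice in $\mathbb C^k\times(\mathbb R^k)^m$. By strong approximation its projection to the second factor is dense. So the lattice translates of $\mathbb C^k\times(-\Omega)^m$ cover the whole space. By compactness of the quotient, the same holds for $B\times(-\Omega)^m$ with some ball $B\subset\mathbb C^k$. Apply this to a point $(b,0)$ for which all $\operatorname{Im}b_i$ are large. □

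By Corollary 2 there is a point $(x,c)\in\mathcal P$ with $u(x,c)=u(s)$ and all $c_i\ne0$. Let $\rho=\rho_{x,c}$. It is irreducible, and by Corollary 1 we may assume that it is defined over $L$.

Its traces $\Theta_\gamma(s)$ lie in $\mathcal O_L$. The trace form of the matrix algebra is non-degenerate, so the $\mathcal O_L$-span of the image of $\rho$ is finitely generated. Hence $\rho$ preserves an $\mathcal O_L$-lattice $\Lambda\subset L^N$.

We have $\tau(\operatorname{tr}\rho(\gamma))=\operatorname{tr}\rho(\gamma^{-1})$. By Schur's lemma and Hilbert's Theorem 90, $\rho$ preserves a non-degenerate hermitian form $h$ for $L/K$.

Extend $\sigma_j$ to $L$ so that it fixes $\zeta$. The conjugate representation $\rho^{\sigma_j}$ has the traces $\Theta_\gamma(\sigma_j(s))$. They are bounded by Proposition 5, since every $\Theta_\gamma$ occurs for $\Pi$. An irreducible representation with bounded character is unitary. Its invariant hermitian form is unique up to a scalar, so $h$ is definite at $\sigma_j$.

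Let $\Gamma$ be the stabilizer of $\Lambda$ in $SU(h)(K)$. By Theorem 6 it is a cocompact lattice in $G$. The monodromy group of $A$ on $Y$ lies in the image of $\rho$ and has determinant $1$. It is therefore contained in $\Gamma$.

For the non-compact quotient take instead $s=(\zeta,\dots,\zeta)$. Then $\rho$ is defined over $\mathbb Q(\zeta)$ and preserves a $\mathbb Z[\zeta]$-lattice, which is free. So the monodromy group of $A$ is conjugate into $\Gamma=SL_N(\mathbb Z[\zeta])$.

In both cases Lemma 1 gives a holomorphic map $\varphi:Y\to G/\Gamma$ with $\varphi^*(dg\,g^{-1})=A$.

Let $Y_d\subset Y$ be a general complete intersection of very ample divisors of dimension $d$, with $Y_k=Y$. By the Lefschetz theorem $\pi_1(Y_d)\to\pi_1(Y)$ is onto. Hence the $\omega_{I,i}$ stay linearly independent on $Y_d$. Also $w_1,\dots,w_d$ are algebraically independent on $Y_d$. So $Z=\varphi(Y_d)$ is an irreducible compact subvariety of dimension $d$. The $\omega_{I,i}$ are pull-backs of holomorphic forms on $\tilde Z$, namely of multiples of the entries of $dg\,g^{-1}$. We check the four properties.

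1. Consider the $d$-form $\omega_{\emptyset,1}\wedge\dots\wedge\omega_{\emptyset,d}$ and replace its $i$-th factor by $\omega_{\{i\},i}$. By (2) the quotient of the two forms is $-(e_\emptyset e_{\{i\}})^4$, a non-constant algebraic function of $w_i$. So the canonical map of $\tilde Z$ has rank $d$.

2. The image of $\pi_1(\tilde Z)$ contains that of $\pi_1(Y_d)$, which is Zariski dense by Lemma 1.

3. On an orbit of a subgroup $H$, the form $dg\,g^{-1}$ takes values in the Lie algebra of $H$. On $Z$ its values generate $\mathfrak{sl}_N$.

4. Suppose that a product of curves dominates $Z$. The form $dg\,g^{-1}$ pulls back to a sum $\sum A_j$ of holomorphic forms coming from the factors. By flatness, the values of different $A_j$ commute. Together they generate the simple Lie algebra $\mathfrak{sl}_N$, so only one $A_j$ is non-zero. The map then has rank one, and $d=1$. □

## 9. EXAMPLES

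1. For $k=1$ the manifold $Y$ is the genus five curve $B_{x_1}$, and $A$ is the off-diagonal matrix with entries $c_1\eta/e^5$ and $-c_1\eta/e$. This case is close to [2], where cyclic covers of the four-punctured sphere are also used.

2. For $k=2$ take $D_0,D_1$ as in Lemma 3 with $(i,j)=(1,2)$, and put
$$D_2=x_1(x_2-1)w_2(w_1-1)-x_2(x_1-1)w_1(w_2-1).$$
The surface $Y$ is obtained from the $(w_1,w_2)$-plane by extracting sixth roots of
$$\frac{x_1-w_1}{w_1(w_1-1)},\qquad\frac{x_2-w_2}{w_2(w_2-1)},\qquad\frac{(w_1-w_2)D_2}{D_0D_1}.$$
For suitable $(x,c)$ it maps onto a surface of general type in a compact quotient of $SL_4(\mathbb C)$. One may take $K=\mathbb Q(\sqrt[3]2)$.

3. The group has to grow with the dimension. On a subvariety of general type holomorphic 1-forms are closed. Its tangent spaces are therefore commutative subalgebras of $\mathfrak{sl}_N$, so its dimension is at most $N^2/4$. Our examples have dimension $\log_2N$. We do not know the optimal growth, whether $Z$ can always be chosen smooth, or which other lattices admit such subvarieties.
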